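\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sss}{\mathfrak s}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
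\newcommand{\cat}{{}^\frown}

\title[Efremov's property without CH]{Efremov's property and Johnson-Lindenstrauss spaces without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez used the Continuum Hypothesis to build two maximal almost disjoint (MAD) families, one whose Johnson-Lindenstrauss space has Efremov's property~($\EE$) and one whose space fails it. We show that the second cannot be built in ZFC: it is consistent that every Banach space with Corson's property~($\CC$) has property~($\EE$). In the same model there are no Laflamme MAD families. A family of the first kind exists if $\sss\le\bb$, if $\sss<\aleph_\omega$, or if $0^\#$ does not exist.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following properties of a real Banach space $X$.
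\begin{enumerate}
\item[(i)] $X$ has \emph{weak$^*$-angelic dual} if, for bounded $B\sub X^*$, the weak$^*$-closure of $B$ consists of weak$^*$-limits of sequences from $B$.
\item[(ii)] $X$ has \emph{Efremov's property}~($\EE$) if this holds whenever $B$ is also convex.
\item[(iii)] $X$ has \emph{property}~($\EE'$) if bounded convex subsets of $X^*$ are weak$^*$-closed as soon as they are weak$^*$-sequentially closed.
\item[(iv)] $X$ has \emph{Corson's property}~($\CC$) if, for bounded convex $C\sub X^*$, the weak$^*$-closure of $C$ is the union of the weak$^*$-closures of its countable subsets (this formulation is due to Pol~\cite{pol}).
\end{enumerate}
They are related by
\[
\text{weak$^*$-angelic dual}\ \Longrightarrow\ (\EE)\ \Longrightarrow\ (\EE')\ \Longrightarrow\ (\CC).
\]

Plichko and Yost \cite[p.~352]{py} asked whether ($\CC$) implies ($\EE$), and whether the Johnson-Lindenstrauss spaces $JL_2(\FF)$ have ($\EE$). These spaces always have ($\EE'$) \cite{mc}, and their duals are not weak$^*$-angelic when $\FF$ is a MAD family. Consistent counterexamples to ($\CC$)$\Rightarrow$($\EE$) were given by J.T.~Moore (unpublished) and Brech~\cite{brech}. Under the Continuum Hypothesis (CH), Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez~\cite{amr} constructed MAD families $\FF_+$ and $\FF_-$ such that $JL_2(\FF_+)$ has ($\EE$) and $JL_2(\FF_-)$ does not. They left open whether this can be done in ZFC. Later, Mart\'{\i}nez-Cervantes and Poveda~\cite{mp} proved that ($\CC$) and ($\EE'$) are equivalent under the Proper Forcing Axiom (PFA). They asked whether ($\EE$) can consistently coincide with ($\EE'$), or with weak$^*$-angelicity of the dual.

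Our main result, Theorem~\ref{t:main}, is the following.
\begin{quote}
\emph{If ZFC is consistent, then so is ZFC together with the statement that every Banach space with property~$(\CC)$ has property~$(\EE)$.}
\end{quote}
So the existence of $\FF_-$ is independent of ZFC, and so are the implications ($\CC$)$\Rightarrow$($\EE$) and ($\EE'$)$\Rightarrow$($\EE$). No large cardinals are used. The model also settles a set-theoretic problem. A MAD family is called \emph{Laflamme} if no proper $F_\sigma$ ideal contains it. Such families exist under CH~\cite{laf} and under $\mathfrak p=\cc$~\cite{ms}, and their existence in ZFC is listed as open in \cite[Section~6]{gk}. In our model there are none. This strengthens Raghavan's theorem~\cite{rag} that consistently there are no Shelah-Stepr\=ans MAD families (see~\cite{bghr} for these classes).

For $\FF_+$ we replace CH by a much weaker assumption (Theorem~\ref{t:plus}).
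\begin{quote}
\emph{If $\sss\le\bb$, or $\sss<\aleph_\omega$, or $0^\#$ does not exist, then there is a MAD family $\FF_+$ such that $JL_2(\FF_+)$ has property~$(\EE)$.}
\end{quote}
In particular, such a family exists whenever $\cc<\aleph_\omega$, and a model in which ($\EE$) implies weak$^*$-angelicity of the dual would require large cardinals. We have not obtained $\FF_+$ in ZFC alone.

Section~\ref{s:prel} contains notation and known facts. The model is built in Section~\ref{s:model}. It follows the scheme of Brendle and Hru\v{s}\'ak~\cite{bh} and of Hru\v{s}\'ak and Ramos-Garc\'{\i}a~\cite{hr}, namely an iteration of Laver forcings that preserve $\omega$-hitting families. The new ingredient is the filter with which we force. In Section~\ref{s:plus} we construct $\FF_+$. There we adapt to sequences of measures the tree method devised by Shelah~\cite{sh} for completely separable MAD families and developed in \cite{mrs,rs}. Section~\ref{s:rem} deals with Laflamme families and Martin's Axiom.

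\section{Preliminaries}\label{s:prel}

We write $\N=\{0,1,2,\dots\}$. MAD families are assumed to be infinite. A \emph{pseudo-intersection} of a family of sets is an infinite set almost contained in each of them. A set \emph{hits} a family if it has infinite intersection with each member. A \emph{measure} is a non-negative element of $\ell_1$, regarded as a finite measure on $\N$.

Let $\FF$ be an almost disjoint family. The space $JL_2(\FF)$ is the completion of the span of $c_0$ and the characteristic functions $\chi_N$, $N\in\FF$, under the maximum of the supremum norm and the $\ell_2$-norm of the coefficients of the $\chi_N$. Let $(e_i)$ be the unit vector basis of $c_0$. The dual is isomorphic to $\ell_1\oplus\ell_2(\FF)$, where $x^*=(u,v)$ acts by
\begin{equation}\label{e:dual}
x^*(e_i)=u(i),\qquad x^*(\chi_N)=\sum_{i\in N}u(i)+v(N).
\end{equation}
Thus measures are functionals, and a functional that vanishes on $c_0$ vanishes at all but countably many $\chi_N$. The dual ball is weak$^*$-sequential \cite{mc}. Hence it is weak$^*$-sequentially compact, and $JL_2(\FF)$ has property~($\CC$).

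For the cardinals $\mathfrak p,\bb,\sss$ see \cite{blass}. Recall that $\bb$ is regular and uncountable. We use two further results.

\begin{fact}[\cite{kw}]\label{f:block}
There is a family of $\max\{\bb,\sss\}$ subsets of $\N$ such that, for every partition of $\N$ into finite intervals, some member contains infinitely many of the intervals and is disjoint from infinitely many others.
\end{fact}

A forcing notion \emph{strongly preserves $\omega$-hitting} if for every name $\dot N$ for an infinite subset of $\N$ there is a countable family $\NN$ of infinite sets such that every ground model set that hits $\NN$ is forced to have infinite intersection with $\dot N$. Here $\N$ can be replaced by any countably infinite set.

\begin{fact}[\cite{bh}]\label{f:iter}
A finite support iteration of ccc forcings that strongly preserve $\omega$-hitting strongly preserves $\omega$-hitting.
\end{fact}

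\section{A model in which property $(\CC)$ implies property $(\EE)$}\label{s:model}

Let $\Omega=\bigcup_{m\ge1}\N^m$. For $a\in\Omega$ of length $|a|$ and $N\sub\N$, put
\[
\mu_a(N)=\frac{|\{i<|a|:a(i)\in N\}|}{|a|}.
\]
We shall force a sequence $(a_k)$ in $\Omega$ such that the averages $\mu_{a_k}$ behave like a given ultrafilter on ground model sets. At the same time, every set of substantial measure will have to meet many ground model sets. This will prevent later stages of the iteration from spoiling the convergence.

\begin{defi}
Let $\UU$ be a free ultrafilter on $\N$. A \emph{$\UU$-tree of height $m\ge1$} is a non-empty set $S\sub\N^{\le m}$, closed under initial segments, such that for each $t\in S$ of length less than $m$ the set $\{n:t\cat n\in S\}$ either belongs to $\UU$ or is a singleton. In the second case $t$ is \emph{rigid}. The \emph{leaves} are the nodes of length $m$. The \emph{cost} of $S$ is $(r+1)/m$, where $r$ is the largest number of rigid nodes on a branch. A set $X\sub\Omega$ is \emph{large} if there are $\UU$-trees of arbitrarily small cost with all their leaves in $X$.
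\end{defi}

Given a finite colouring of the leaves of a $\UU$-tree, we can prune the tree, creating no rigid nodes, so that the remaining leaves have the same colour. This follows by induction on the height, since $\UU$ is an ultrafilter. Therefore the sets that are not large form an ideal on $\Omega$. This ideal is proper and contains the finite sets. Note also that creating one more rigid node on each branch at most doubles the cost.

\begin{lem}\label{l:large}
Let $X\sub\Omega$ be large.
\begin{enumerate}
\item[(i)] Let $\eps>0$, and for $a\in X$ let $e(a)\sub\{0,\dots,|a|-1\}$ have at least $\eps|a|$ elements. There is a countable $\VV\sub\UU$ such that, whenever $H$ hits $\VV$, the set $\{a\in X: a(i)\in H\text{ for some }i\in e(a)\}$ is large.
\item[(ii)] Let $f:X\to\N$ have no large fibre. There is a countable family $\NN$ of infinite sets such that $f^{-1}(H)$ is large whenever $H$ hits $\NN$.
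\end{enumerate}
\end{lem}

\begin{proof}
Fix $\UU$-trees $S_j$ with leaves in $X$ and costs tending to $0$.

(i) We may assume that all costs are less than $\eps$. After pruning, we may assume that on the leaves $a$ of $S_j$ both $e(a)$ and the set $\{i:a\rest i\text{ is rigid}\}$ are constant. The first set has more elements than the second. So there is $i_j$ that belongs to $e(a)$ for every leaf $a$ and such that no node of $S_j$ of length $i_j$ is rigid. Let $\VV$ consist of the sets $\{n:t\cat n\in S_j\}$ with $t\in S_j$ of length $i_j$. If $H$ hits $\VV$, keep at each such $t$ a single successor $t\cat n$ with $n\in H$. The new tree has at most twice the cost of $S_j$, and its leaves satisfy $a(i_j)\in H$.

(ii) Define $f_j:S_j\to\N\cup\{\infty\}$ from the leaves down. On leaves, $f_j=f$. A rigid node gets the value of its successor. At any other node, $f_j(t)=\lim_{n\to\UU}f_j(t\cat n)$ in the one-point compactification of $\N$. If $f_j(t)<\infty$, we can prune above $t$, creating no rigid nodes, so that $f$ equals $f_j(t)$ on all remaining leaves above $t$.

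Suppose that $f_j(\emptyset)<\infty$ for infinitely many $j$. No value occurs infinitely often, because no fibre is large. So these values form an infinite set $N$, and $\NN=\{N\}$ works.

Otherwise we may assume that $f_j(\emptyset)=\infty$ for all $j$. Call $t\in S_j$ \emph{critical} if $f_j(t)=\infty$ and $f_j(t\cat n)<\infty$ for $\UU$-many $n$. The finite values at the successors of a critical node form an infinite set. Let $\NN$ be the family of all these sets, and let $H$ hit $\NN$. Prune $S_j$ from the root up. At a non-critical node of value $\infty$, keep the successors of value $\infty$. At a critical node, keep one successor with value in $H$, and prune above it as in the first paragraph. This creates one rigid node on each branch, and all remaining leaves lie in $f^{-1}(H)$.
\end{proof}

Let $\LL_\UU$ be the Laver forcing associated with the ideal of non-large sets. A condition is a tree $T\sub\Omega^{<\omega}$ with a node $s$, its \emph{stem}, such that $s$ is comparable with all nodes of $T$ and $\{a:t\cat a\notin T\}$ is not large for any $t\in T$ extending $s$. The order is inclusion. Conditions with the same stem are closed under finite intersections, so $\LL_\UU$ is $\sigma$-centered. The generic branch is a sequence $(a_k)$ in $\Omega$. We say that $N\sub\N$ is \emph{heavy at $k$} if $\mu_{a_k}(N)\ge2^{-k}$.

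As usual, a node $s$ \emph{favours} a statement $\varphi$ if no condition with stem $s$ forces $\neg\varphi$. By intersecting and amalgamating trees one gets the following standard facts.
\begin{enumerate}
\item[(F1)] A node that favours a finite disjunction favours one of its terms.
\item[(F2)] A node $s$ favours $\varphi$ if and only if $\{a:s\cat a\text{ favours }\varphi\}$ is large.
\item[(F3)] If $s\in T$ extends the stem of $T$ and favours $\varphi$, then some extension of $T$ forces $\varphi$.
\end{enumerate}

\begin{lem}\label{l:seal}
Let $\dot N$ be an $\LL_\UU$-name for a set that is heavy at infinitely many $k$. There is a countable $\VV\sub\UU$ such that every ground model set $H$ that hits $\VV$ is forced to have infinite intersection with $\dot N$.
\end{lem}

\begin{proof}
Call a node $s$ of length $k$ \emph{active} if it favours ``$\dot N$ is heavy at $k$''. Every condition $T$ has an active node extending its stem. Otherwise, for each $s\in T$ extending the stem, choose a condition $T_s$ with stem $s$ forcing that $\dot N$ is not heavy at $|s|$. The nodes $t\in T$ that belong to $T_s$ for all such $s\sub t$ form a condition. It forces that $\dot N$ is heavy at only finitely many $k$, a contradiction.

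Let $s$ be active, of length $k$. By (F2) and (F1) there are a large set $X_s$ and, for $a\in X_s$, sets $e_s(a)$ of at least $2^{-k}|a|$ positions such that $s\cat a$ favours ``$a(i)\in\dot N$ for all $i\in e_s(a)$''. Lemma~\ref{l:large}(i) gives a countable $\VV_s\sub\UU$. Let $\VV$ be the union of the $\VV_s$.

Suppose that $H$ hits $\VV$, and let a condition $T$ and $n\in\N$ be given. Take an active $s\in T$ extending the stem. As $H\setminus[0,n]$ hits $\VV_s$, there are $a\in X_s$ and $i\in e_s(a)$ with $s\cat a\in T$ and $a(i)\in H\setminus[0,n]$. By (F3), an extension of $T$ forces $a(i)\in\dot N$.
\end{proof}

The next lemma follows from Lemma~\ref{l:large}(ii) by a criterion of Brendle and Hru\v{s}\'ak~\cite{bh}. We include their rank argument.

\begin{lem}\label{l:pres}
$\LL_\UU$ strongly preserves $\omega$-hitting.
\end{lem}

\begin{proof}
Let $(\dot n_j)$ be the increasing enumeration of an infinite set $\dot N$. A node $s$ has $j$-rank $0$ if it favours ``$\dot n_j=n$'' for some $n$. Otherwise its $j$-rank is the least $\alpha$ such that $s\cat a$ has $j$-rank less than $\alpha$ for a large set of $a$. Every node has a $j$-rank. Indeed, a node without one is the stem of a condition in which no node extending the stem has one, and no extension of this condition could decide $\dot n_j$.

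Suppose that $t$ has $j$-rank $1$. On a large set of $a$ we can choose $f_{t,j}(a)\ge j$ such that $t\cat a$ favours ``$\dot n_j=f_{t,j}(a)$''. By (F2), $f_{t,j}$ has no large fibre. Let $\NN$ consist of all the sets that Lemma~\ref{l:large}(ii) provides for these functions, together with those sets $N_s=\{n:s\text{ favours }n\in\dot N\}$ that are infinite.

Let $H$ hit $\NN$, let $T$ have stem $s$, and let $n\in\N$. We need an extension of $T$ that forces an element of $H\setminus[0,n]$ into $\dot N$. If $N_s$ is infinite, (F3) gives one. Otherwise take $j$ larger than $n$ and than all elements of $N_s$. Then $s$ has positive $j$-rank. By induction on the rank, $T$ contains a node $t\supseteq s$ of $j$-rank $1$. Since $f_{t,j}^{-1}(H)$ is large, it contains some $a$ with $t\cat a\in T$. Now apply (F3) to $t\cat a$.
\end{proof}

\begin{defi}
Let $\UU$ be a free ultrafilter on $\N$. A family $\JJ$ of subsets of $\N$ is \emph{avoidable along $\UU$} if for every countable $\VV\sub\UU$ there is a non-empty countable family $\HH$ of pseudo-intersections of $\VV$ such that no member of $\JJ$ hits $\HH$.
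\end{defi}

\begin{pro}\label{p:star}
If ZFC is consistent, then so is ZFC together with $\cc=\aleph_2$ and the following statement.
\begin{enumerate}
\item[$(\ast)$] If $\JJ$ is avoidable along some free ultrafilter, then there is a sequence $(a_k)$ in $\Omega$ such that each $N\in\JJ$ satisfies $\mu_{a_k}(N)<2^{-k}$ for all but finitely many $k$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\Sigma$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. Start with a model $V$ of GCH and $\Diamond(\Sigma)$, for instance $L$. Fix a $\Diamond(\Sigma)$-sequence $(D_\alpha)$ and a bijection $\pi:\omega_2\to H(\omega_2)$. Let $(\PP_\alpha)_{\alpha\le\omega_2}$ be the finite support iteration that uses $\LL_{\dot\UU_\alpha}$ at stage $\alpha$. Here $\dot\UU_\alpha=\pi[D_\alpha]$ if $\alpha\in\Sigma$ and this is a $\PP_\alpha$-name for a free ultrafilter on $\N$. Otherwise $\dot\UU_\alpha$ is any such name. Conditions of the iterands are coded by reals, so by using nice names we have $|\PP_\alpha|\le\aleph_1$ for $\alpha<\omega_2$ and $\PP_{\omega_2}\sub H(\omega_2)$. The iteration is ccc and forces $\cc=\aleph_2$. Write $V_\alpha$ for the extension by $\PP_\alpha$.

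In $V_{\omega_2}$, let $\JJ$ be avoidable along $\UU$. Let $\Phi$ assign to each sequence of members of $\UU$ an enumeration of a family $\HH$ as in the definition.

\textsc{Step 1.} There is $\alpha<\omega_2$ such that $\UU_\alpha=\UU\cap V_\alpha$ and $\Phi$ maps sequences belonging to $V_\alpha$ into $V_\alpha$.

Take names $\dot\UU$ and $\dot\Phi$. We may assume that $\dot\UU$ is forced to be a free ultrafilter and consists of all pairs $(\dot x,p)$ with $\dot x$ a nice name and $p\Vdash\dot x\in\dot\UU$. For $\beta<\omega_2$ there are at most $\aleph_1$ nice $\PP_\beta$-names for reals. By the ccc there is $\beta'<\omega_2$ such that, for each of them, membership in $\dot\UU$ is decided by a maximal antichain contained in $\PP_{\beta'}$, and the value of $\dot\Phi$, where defined, has a $\PP_{\beta'}$-name.

Let $\alpha\in\Sigma$ be closed under $\beta\mapsto\beta'$. Every real of $V_\alpha$ appears at an earlier stage. So $V_\alpha$ is closed under $\Phi$, and the pairs of $\dot\UU$ that involve only $\PP_\alpha$ form a $\PP_\alpha$-name for the ultrafilter $\UU\cap V_\alpha$ of $V_\alpha$. For all $\alpha\in\Sigma$ in some club, this name is $\dot\UU\cap\pi[\alpha]$. By $\Diamond(\Sigma)$ it equals $\pi[D_\alpha]$ for one such $\alpha$.

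\textsc{Step 2.} Let $(a_k)$ be the generic sequence added at stage $\alpha$. Suppose that some $N\in\JJ$ is heavy at infinitely many $k$. Consider the countable set
\[
W=\{(k,e): e\sub\{0,\dots,|a_k|-1\},\ |e|\ge2^{-k}|a_k|\}\in V_{\alpha+1}
\]
and its infinite subset $Y=\{(k,e)\in W:a_k[e]\sub N\}$. By Lemma~\ref{l:pres} and Fact~\ref{f:iter}, applied to the rest of the iteration, there is in $V_{\alpha+1}$ a sequence $(Y_j)$ of infinite subsets of $W$ such that every set in $V_{\alpha+1}$ that hits $\{Y_j:j\in\N\}$ meets $Y$.

Each set $N_j=\bigcup\{a_k[e]:(k,e)\in Y_j\}$ is heavy at infinitely many $k$. In $V_\alpha$, choose a sequence of names for the $N_j$, each forced to have this property, and apply Lemma~\ref{l:seal} to them. We obtain a family $\VV\sub\UU_\alpha$, belonging to $V_\alpha$ and countable there, such that every $H\in V_\alpha$ that hits $\VV$ also hits $\{N_j:j\in\N\}$.

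For such an $H$ and any $n$, the set $\{(k,e)\in W:a_k[e]\cap H\not\sub[0,n]\}$ belongs to $V_{\alpha+1}$ and hits $\{Y_j:j\in\N\}$, because each $a_k[e]$ is finite. So it meets $Y$. Hence $H\cap N$ is infinite.

By Step 1, this applies to every member of the family $\HH$ that $\Phi$ assigns to an enumeration of $\VV$ lying in $V_\alpha$. Thus $N$ hits $\HH$, a contradiction.
\end{proof}

The link with Banach spaces is a ZFC lemma. Its proof is a convex version of the free sequence argument in Shapirovski\u{\i}'s theorem that compact spaces of countable tightness have countable $\pi$-character.

\begin{lem}\label{l:C}
Let $X$ have property $(\CC)$, and let $(x_n^*)$ be a bounded sequence in $X^*$ that is weak$^*$-convergent to $0$ along a free ultrafilter $\UU$. Then the family of the sets $N_x=\{n:x_n^*(x)\ge1\}$, $x\in X$, is avoidable along $\UU$.
\end{lem}

\begin{proof}
Suppose that a countable $\VV\sub\UU$ witnesses the contrary. We choose $x_\gamma\in X$, $\gamma<\omega_1$, so that for all $\alpha\le\gamma$ the countable family
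\[
\VV_{\alpha,\gamma}=\VV\cup\big\{\{n:|x_n^*(x_\beta)|<\tfrac12\}:\beta<\alpha\big\}\cup\{N_{x_\beta}:\alpha\le\beta<\gamma\}
\]
has all its finite intersections infinite. This is automatic for $\alpha=\gamma$, as then the family is contained in $\UU$, and it is preserved at limit stages. At stage $\gamma$, take a pseudo-intersection $H_\alpha$ of $\VV_{\alpha,\gamma}$ for each $\alpha\le\gamma$. By assumption some $N_{x_\gamma}$ hits $\{H_\alpha:\alpha\le\gamma\}$, and the construction continues.

Let $w_\alpha^*$ be the weak$^*$-limit of $(x_n^*)$ along an ultrafilter containing $\bigcup_{\gamma\ge\alpha}\VV_{\alpha,\gamma}$. Then
\[
|w_\alpha^*(x_\beta)|\le\tfrac12\quad\text{for }\beta<\alpha,\qquad w_\alpha^*(x_\beta)\ge1\quad\text{for }\beta\ge\alpha.
\]
Let $w^*$ be a cluster point of the bounded net $(w_\alpha^*)_{\alpha<\omega_1}$. It lies in the weak$^*$-closure of the convex hull $C$ of the net, and $|w^*(x_\beta)|\le\frac12$ for all $\beta$. However, on any countable subset of $C$ some $x_\beta$ is at least $1$. This contradicts property~($\CC$).
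\end{proof}

\begin{theo}\label{t:main}
Under $(\ast)$, every Banach space with property $(\CC)$ has property $(\EE)$. Hence it is consistent, relative to ZFC, that $(\CC)$, $(\EE')$ and $(\EE)$ coincide.
\end{theo}

\begin{proof}
Let $X$ have ($\CC$), and let $C\sub X^*$ be bounded and convex. By translation it suffices to find a weak$^*$-null sequence in $C$, assuming $0\in\overline C^{w^*}$. By ($\CC$), some sequence $(x_n^*)$ in $C$ is weak$^*$-convergent to $0$ along a free ultrafilter. Apply $(\ast)$ to the family of Lemma~\ref{l:C}, and put
\[
y_k^*=\frac1{|a_k|}\sum_{i<|a_k|}x^*_{a_k(i)}\in C.
\]
Let $M=\sup_n\|x_n^*\|$. For $x\in X$ and $\eps>0$,
\[
|y_k^*(x)|\le\eps+M\|x\|\big(\mu_{a_k}(N_{x/\eps})+\mu_{a_k}(N_{-x/\eps})\big),
\]
and the right side tends to $\eps$. So $(y_k^*)$ is weak$^*$-null.
\end{proof}

\begin{cor}
The existence of an almost disjoint family $\FF$ such that $JL_2(\FF)$ fails property $(\EE)$ is independent of ZFC. The same holds for MAD families.
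\end{cor}

\begin{proof}
There is none under $(\ast)$, and there is a maximal one under CH \cite{amr}.
\end{proof}

\section{A Johnson-Lindenstrauss space with property $(\EE)$}\label{s:plus}

Put $\kappa=\max\{\bb,\sss\}$. We work under the following hypothesis, a variant of the guessing principle used by Shelah~\cite{sh}.
\begin{enumerate}
\item[(G)] There are countable sets $U_\alpha\sub\alpha$, $\alpha<\kappa$, such that every bounded set $Z\sub\kappa$ of order type $\bb$ has infinite intersection with $U_\alpha$ for some $\alpha<\sup Z$.
\end{enumerate}

\begin{lem}\label{l:G}
\textup{(G)} holds if $\sss\le\bb$, if $\sss<\aleph_\omega$, or if $0^\#$ does not exist.
\end{lem}

\begin{proof}
If $\sss\le\bb$, there is no such $Z$. So let $\kappa=\sss$. In both remaining cases, every uncountable cardinal $\lambda<\kappa$ of countable cofinality satisfies $\square_\lambda$, and $([\lambda]^{\le\omega},\sub)$ has cofinality $\lambda^+$. This is vacuous if $\kappa<\aleph_\omega$. If $0^\#$ does not exist, it is a standard consequence of Jensen's covering lemma (see~\cite{dev}). By induction, $[\lambda]^{\le\omega}$ has cofinality $\lambda$ for every cardinal $\lambda\le\kappa$ of uncountable cofinality.

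Call a sequence of countable sets $U_\alpha\sub\alpha$, $\alpha<\theta$, \emph{good} if, for every $\gamma\le\theta$ of uncountable cofinality, every cofinal $Z\sub\gamma$ has infinite intersection with some $U_\alpha$, $\alpha<\gamma$. We construct a good sequence for each infinite cardinal $\theta\le\kappa$, and for successor $\theta$ we also make it cofinal in $[\theta]^{\le\omega}$. The case $\theta=\omega$ is trivial. For a limit cardinal $\theta$, use on each interval $[\lambda,\lambda^+)$ the sequence built for $\lambda^+$. This handles $\gamma\in(\lambda,\lambda^+]$ by goodness, and it handles limit cardinals $\gamma$ by cofinality.

Let $\theta=\lambda^+$. We first find families $\mathcal P_\delta$ of at most $\lambda$ countable subsets of $\delta$, for $\delta<\theta$, with this property: if $\gamma<\theta$ has uncountable cofinality, every cofinal $Z\sub\gamma$ has infinite intersection with a member of $\bigcup_{\delta<\gamma}\mathcal P_\delta$. If $\lambda=\omega$ or $\lambda$ has uncountable cofinality, take $\mathcal P_\delta$ cofinal in $[\delta]^{\le\omega}$.

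Otherwise, fix a $\square_\lambda$-sequence $(E_\delta)$ and cardinals $\lambda_n<\lambda$ converging to $\lambda$. Write each $\beta<\theta$ as $\bigcup_nQ_{\beta,n}$ with $|Q_{\beta,n}|\le\lambda_n$. For limit $\delta$ with $|E_\delta|<\lambda$, put $P_{\delta,n}=\bigcup_{\beta\in E_\delta}Q_{\beta,n}$, and let $\mathcal P_\delta$ be a family of size at most $\lambda$ cofinal in $\bigcup_n[P_{\delta,n}]^{\le\omega}$. For other $\delta$ let $\mathcal P_\delta=\emptyset$. Given $\gamma$ and $Z$, we have $|E_\gamma|<\lambda$ and $\gamma=\bigcup_nP_{\gamma,n}$. So some $P_{\gamma,n}$ contains a countably infinite subset of $Z$. By coherence, this subset lies in $P_{\delta,n}$ for a large enough limit point $\delta<\gamma$ of $E_\gamma$.

Now put a translate of the good sequence for $\lambda$ on each interval $[\lambda i,\lambda(i+1))$, $i<\theta$. Enlarge its terms so that each member of $\bigcup_{\delta\le\lambda i}\mathcal P_\delta$ is contained in one of them. Finally, enlarge the whole sequence so that it is cofinal in $[\theta]^{\le\omega}$. These three steps handle, respectively, $\gamma\in(\lambda i,\lambda(i+1)]$, $\gamma=\lambda i$ with $i<\theta$ a limit, and $\gamma=\theta$.
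\end{proof}

Assume (G) from now on. Let $\{B_\zeta:\zeta<\kappa\}$ be as in Fact~\ref{f:block}. Let $\{f_\beta:\beta<\bb\}$ be a family of increasing functions in $\N^\N$ that is unbounded for eventual domination. Enumerate the infinite subsets of $\N$ as $\{X_\gamma:\gamma<\cc\}$. Assign to each pair $(\alpha,\beta)\in\kappa\times\bb$, injectively, an even successor ordinal strictly between $\alpha$ and $\alpha+\bb$.

We define sets $C_\eta\sub\N$ for $\eta\in2^{<\kappa}$, by recursion on the length $\xi$ of $\eta$. The \emph{sides} of $\eta$ are the sets
\[
S_\eta(\zeta)=\begin{cases}C_{\eta\rest\zeta}&\text{if }\eta(\zeta)=0,\\ \N\setminus C_{\eta\rest\zeta}&\text{if }\eta(\zeta)=1,\end{cases}\qquad\zeta<\xi.
\]
An infinite set \emph{follows} $\eta$ if it is almost disjoint from every side of $\eta$.
\begin{itemize}
\item If $\xi$ is the $\zeta$-th odd ordinal, then $C_\eta=B_\zeta$.
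\item Suppose that $\xi$ is assigned to $(\alpha,\beta)$ and $U_\alpha$ is infinite, with a fixed enumeration $(u_m)$. Put
\begin{equation}\label{e:scale}
R_m=S_\eta(u_m)\setminus\bigcup_{l<m}S_\eta(u_l),\qquad C_\eta=\bigcup_m\big(R_m\cap[0,f_\beta(m)]\big).
\end{equation}
Then $C_\eta$ is almost disjoint from each $S_\eta(u_m)$.
\item Suppose that $\xi$ is a limit ordinal. Go in increasing order through those $\gamma<\cc$ for which no set has been selected so far. Look for a node $\eta\in2^\xi$ with $C_\eta$ still undefined and a set $N\sub X_\gamma$ of density zero that follows $\eta$ and is almost disjoint from all sets selected so far. If there are such $\eta$ and $N$, \emph{select} one such $N$ for $\gamma$ and put $C_\eta=N$.
\item In all remaining cases $C_\eta=\emptyset$.
\end{itemize}
Let $\FF_+$ be the family of selected sets.

\begin{lem}\label{l:tree}
$\FF_+$ is a MAD family. For each $\eta\in2^{<\kappa}$, every member of $\FF_+$, with at most one exception, is almost contained in a side of $\eta$, in $C_\eta$, or in $\N\setminus C_\eta$.
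\end{lem}

\begin{proof}
Every infinite set $Y$ is split by some $B_\zeta$. So there is a longest node $\eta(Y)$ that $Y$ follows, its length is less than $\kappa$, and $C_{\eta(Y)}$ splits $Y$.

Suppose that $X_\gamma$ is almost disjoint from all members of $\FF_+$. Then nothing was selected for $\gamma$. Take an infinite $Y_\emptyset\sub X_\gamma$ of density zero. For $s\in2^{<\omega}$, let $Y_{s\cat0}$ and $Y_{s\cat1}$ be the two parts into which $C_{\eta(Y_s)}$ splits $Y_s$. The nodes $\eta_z=\bigcup_n\eta(Y_{z\rest n})$, $z\in2^\omega$, are distinct and have limit length. Each is followed by a subset of $Y_\emptyset$, namely a pseudo-intersection of the $Y_{z\rest n}$, and so has length less than $\kappa$. Hence each $\eta_z$ was used for some $\gamma'<\gamma$. This is impossible, since each $\gamma'$ uses at most one node. So $\FF_+$ is maximal. It is infinite because its members have density zero.

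Let $N=C_\tau$ be a selected set. If $\tau$ and $\eta$ are incomparable, then $N$ is almost contained in the side of $\eta$ at their first difference. If $\tau\supseteq\eta$, then $C_\eta$ does not split $N$. If $\tau\subsetneq\eta$, then $N$ or $\N\setminus N$ is a side of $\eta$. In the latter case this side almost contains all other members of $\FF_+$.
\end{proof}

Fix $\FF\sub\FF_+$, and let $\nu=(\nu_n)$ be a bounded sequence of measures. For $\BB\sub\FF$, let $\II(\BB)$ be the possibly improper ideal generated by the finite sets and the sets $\{n:\nu_n(E)>\eps\}$, where $\eps>0$ and $E$ is finite or belongs to $\BB$. A set of indices is \emph{positive} if it is not in $\II(\FF)$. A \emph{thread} is an infinite set $H$ along which $\nu$ tends to zero pointwise and for which
\[
s(H)=\{N\in\FF:\limsup_{n\in H}\nu_n(N)>0\}
\]
is countable. A \emph{fan} is a sequence of threads $H_j$ with the sets $s(H_j)$ pairwise disjoint.

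\begin{lem}\label{l:pos}
Let $\BB\sub\FF$ have size less than $\bb$.
\begin{enumerate}
\item[(i)] Every positive set contains a fan. A set that hits infinitely many threads of a fan is positive.
\item[(ii)] Every decreasing sequence of positive sets has a positive pseudo-intersection.
\item[(iii)] Every positive set has a positive subset that is almost disjoint from all members of $\II(\BB)$.
\item[(iv)] Every set not in $\II(\BB)$ contains a thread $H$ with $s(H)\cap\BB=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Every infinite set along which $\nu$ tends to zero pointwise contains a thread. Indeed, some subsequence is weak$^*$-convergent in $JL_2(\FF)^*$, and its limit vanishes on $c_0$. Each generator of $\II(\FF)$ is almost disjoint from all but at most one thread of a fan, which gives the second part of (i).

Let $(G_k)$ be a decreasing sequence of positive sets. For any countable $\BB'\sub\FF$, diagonalization gives a pseudo-intersection of the $G_k$ along which $\nu$ tends to zero on finite sets and on members of $\BB'$. So we can recursively build a fan $(H_j)$ of pseudo-intersections with $H_j\sub G_j$. Then $\bigcup_jH_j$ is a positive pseudo-intersection. This proves (ii) and the rest of (i).

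For (iii), take a fan $(H_j)$ in the given set. For $E$ finite or in $\BB$, choose $g_E\in\N^\N$ such that, for all but at most one $j$, we have $\nu_n(E)<2^{-j}$ whenever $n\in H_j$ and $n>g_E(j)$. Let $g$ eventually dominate all the $g_E$. Now apply (ii) to the positive sets $\bigcup_{j\ge k}(H_j\setminus[0,g(j)])$.

For (iv), apply (iii) with $\BB$ in the role of $\FF$, and then pass to a thread.
\end{proof}

By (ii) and bisection, any bounded sequence of reals converges along a positive subset of a given positive set.

Call $\nu$ \emph{admissible} if it tends to zero pointwise and $\N$ is positive. A \emph{mixing} is a sequence $\rho=(\rho_k)$ of finitely supported probability measures whose supports have minima tending to infinity. We write $\nu\rho$ for the sequence $(\sum_n\rho_k(n)\nu_n)_k$. Mixings can be composed, and passing to a subsequence is a mixing. A \emph{pair} $p=(\nu,\sigma)$ consists of an admissible $\nu$ and measures $\sigma_n\le\nu_n$ such that $c(p)=\lim_n\sigma_n(\N)$ exists.

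The next lemma is the heart of the construction.

\begin{lem}\label{l:split}
Let $(\nu,\sigma)$ be a pair with $c=c(\nu,\sigma)>0$. There are a mixing $\rho$ and a set $D\sub\N$ such that:
\begin{enumerate}
\item[(i)] $\nu\rho$ is admissible;
\item[(ii)] $(\sigma\rho)_k(D)$ converges to a number in $(0,c)$;
\item[(iii)] for each $N\in\FF$, either $(\sigma\rho)_k(N\cap D)\to0$ or $(\sigma\rho)_k(N\setminus D)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Positivity always refers to $\nu$. Put $J(E,\eps)=\{n:\sigma_n(E)>\eps\}$. Call $E\sub\N$ \emph{negligible} if $J(E,\eps)\in\II(\FF)$ for all $\eps>0$. The negligible sets form a proper ideal. Let $\eta\in2^{\le\kappa}$ be a maximal node all of whose sides are negligible.

\textsc{Step 1.} The length of $\eta$ is less than $\kappa$.

Take a fan $(H_j)$. Since $\sigma$ tends to zero pointwise, there is a partition of $\N$ into finite intervals $I_m$ such that, for all $j\le m$, some $n\in H_j$ with $n\ge m$ has $\sigma_n(I_m)>c/2$. Let $B_\zeta$ contain infinitely many $I_m$ and miss infinitely many. By Lemma~\ref{l:pos}(i), neither $B_\zeta$ nor its complement is negligible. A node of length $\kappa$ would have one of them as a side.

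\textsc{Step 2.} For each $\eps>0$ there is $\BB\sub\FF$ of size less than $\bb$ such that $J(S_\eta(\zeta),\eps)\in\II(\BB)$ for all sides of $\eta$.

Suppose not. We build an increasing continuous chain of families $\BB_i\sub\FF$, $i<\bb$, each of size less than $\bb$. Given $\BB_i$, let $\zeta_i$ be least such that $J_i=J(S_\eta(\zeta_i),\eps)\notin\II(\BB_i)$. By Lemma~\ref{l:pos}(iv), choose a thread $H_i\sub J_i$ with $s(H_i)\cap\BB_i=\emptyset$. Form $\BB_{i+1}$ by adding $s(H_i)$ and finitely many further sets, so that $J_i\in\II(\BB_{i+1})$.

The $\zeta_i$ are strictly increasing, so by Step 1 they form a bounded set $Z\sub\kappa$ of order type $\bb$. By (G), $U_\alpha\cap Z$ is infinite for some $\alpha<\sup Z$. The threads $H_i$ with $\zeta_i\in U_\alpha$ form a fan.

Since $\alpha+\bb\le\sup Z$, each pair $(\alpha,\beta)$ is assigned to an ordinal below the length of $\eta$. Let $R_m$ and $D_\beta=\bigcup_m(R_m\cap[0,f_\beta(m)])$ be the corresponding sets from \eqref{e:scale}. Either $D_\beta$ or its complement is a side of $\eta$. The complement almost contains $S_\eta(\zeta_i)$ whenever $\zeta_i\in U_\alpha$, so $J(\N\setminus D_\beta,\eps/2)$ almost contains every thread of our fan. Hence the complement is not negligible, and every $D_\beta$ is negligible.

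On the other hand, $J(\bigcup_mR_m,\eps)$ contains the fan, and each $R_m$ is negligible. By Lemma~\ref{l:pos}(ii), this set has a positive subset along which $\sigma_n(R_m)\to0$ for every $m$. Take a fan $(G_j)$ in that subset. For each $m$ choose $g(m)$ such that, for every $j\le m$, some $n\in G_j$ with $n\ge m$ satisfies
\[
\sigma_n\Big([0,g(m)]\cap\bigcup_{l\ge m}R_l\Big)>\eps/2.
\]
There is $\beta$ with $f_\beta(m)\ge g(m)$ for infinitely many $m$. For these $m$ the displayed set lies in $D_\beta$, because $f_\beta$ is increasing. So $J(D_\beta,\eps/2)$ hits all the $G_j$, and $D_\beta$ is not negligible. This is a contradiction.

\textsc{Step 3.} Put $D=C_\eta$. Choose one $\BB\sub\FF$ of size less than $\bb$ that works in Step 2 for all $\eps$. Add to it the exceptional set of Lemma~\ref{l:tree}, if there is one and it belongs to $\FF$.

By the maximality of $\eta$, both $J(D,\eps)$ and $J(\N\setminus D,\eps)$ are positive for some $\eps>0$. By Lemma~\ref{l:pos}, they have positive subsets $G^0$ and $G^1$ that are almost disjoint from all members of $\II(\BB)$ and along each of which $\sigma_n(D)$ converges. Along $G^0\cup G^1$ we have $\sigma_n(E)\to0$ whenever $E$ is a side of $\eta$ or a member of $\BB$.

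Take fans $(H_j^0)$ in $G^0$ and $(H_j^1)$ in $G^1$. Choose $m_k\in G^0$ and $n_k\in G^1$, both tending to infinity, such that for each $j$ we have $(m_k,n_k)\in H_j^0\times H_j^1$ for infinitely many $k$. Let $\rho_k=\frac12(\delta_{m_k}+\delta_{n_k})$. Any finite subfamily of $\FF$ is disjoint from $s(H_j^0)\cup s(H_j^1)$ for some $j$, which gives (i). The limit in (ii) exists and lies in $[\eps/2,c-\eps/2]$. Finally, (iii) follows from Lemma~\ref{l:tree}.
\end{proof}

\begin{pro}\label{p:null}
For every admissible $\nu$ there is a mixing $\rho$ such that $(\nu\rho)_k(N)\to0$ for all $N\in\FF$.
\end{pro}

\begin{proof}
Write $(\nu',\sigma')\le(\nu,\sigma)$ if, for some mixing $\rho$, we have $\nu'_k=(\nu\rho)_k$ and $\sigma'_k\le(\sigma\rho)_k$ for all but finitely many $k$. This relation is transitive.

We claim that every decreasing sequence of pairs $p_k=(\nu^k,\sigma^k)$ has a lower bound $p$ with $c(p)=\lim_kc(p_k)$. Choose $n_k$ such that the following holds for $n\ge n_k$. First, $|\sigma_n^k(\N)-c(p_k)|<2^{-k}$. Second, for each $l\le k$, some convex combination of terms of $p_l$ with indices at least $k$ has first coordinate $\nu_n^k$ and second coordinate at least $\sigma_n^k$. Regard the measures $\nu_n^k$, $n\ge n_k$, as one bounded sequence indexed by the pairs $(k,n)$. For each $l$, the set of indices with $k\ge l$ is positive. By Lemma~\ref{l:pos}(ii) these sets have a positive pseudo-intersection. Listing $(\nu_n^k,\sigma_n^k)$ along it gives $p$.

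Put $h(\sigma)=\sup_{N\in\FF}\limsup_n\sigma_n(N)$. Mixing does not increase $h$. Suppose that the proposition fails for $\nu$. Passing to a positive set, we may assume that $(\nu,\nu)$ is a pair. By the claim, there are $\theta>0$ and an admissible mixing of $\nu$ all of whose admissible mixings have $h\ge\theta$. Otherwise we could make $h$ tend to $0$ along a decreasing sequence and take a lower bound.

Call a pair $(\nu',\sigma')$ \emph{resistant} if $h(\sigma'\rho)\ge\theta$ for every mixing $\rho$ with $\nu'\rho$ admissible. We have just seen that there is a resistant pair $p_0$. Choose resistant pairs $p_{k+1}\le p_k$ with
\[
c(p_{k+1})<\inf\{c(q):q\le p_k,\ q\text{ resistant}\}+2^{-k},
\]
and let $p=(\tilde\nu,\sigma)$ be a lower bound given by the claim. For each $k$, the sequence $\sigma$ is obtained from a mixing of $\sigma^k$ by removing measures whose masses tend to $c(p_k)-c(p)$. So $h(\sigma\rho)\ge\theta-(c(p_k)-c(p))$ whenever $\tilde\nu\rho$ is admissible. Hence $p$ is resistant, and $c(p)\ge\theta$. By construction, no resistant $q\le p$ has $c(q)<c(p)$.

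Apply Lemma~\ref{l:split} to $p$. Let $\tau^0$ and $\tau^1$ be the restrictions of $\sigma\rho$ to $D$ and to $\N\setminus D$. Both have limit mass less than $c(p)$. So $(\tilde\nu\rho,\tau^0)$ is not resistant, and there is $\rho'$ with $\tilde\nu\rho\rho'$ admissible and $h(\tau^0\rho')<\theta$. Likewise $(\tilde\nu\rho\rho',\tau^1\rho')$ is not resistant, and there is $\rho''$ with $\tilde\nu\rho\rho'\rho''$ admissible and $h(\tau^1\rho'\rho'')<\theta$. By Lemma~\ref{l:split}(iii),
\[
h(\sigma\rho\rho'\rho'')=\max\{h(\tau^0\rho'\rho''),\,h(\tau^1\rho'\rho'')\}<\theta.
\]
This contradicts the resistance of $p$.
\end{proof}

\begin{theo}\label{t:plus}
Under \textup{(G)} there is a MAD family $\FF_+$ such that $JL_2(\FF_+)$ has property $(\EE)$. In particular, there is one if $\sss\le\bb$, if $\sss<\aleph_\omega$, or if $0^\#$ does not exist.
\end{theo}

\begin{proof}
Let $C\sub JL_2(\FF_+)^*$ be bounded and convex, with $0\in\overline C^{w^*}$. By ($\CC$), some sequence $x_n^*=(u_n,v_n)$ in $C$ is weak$^*$-convergent to $0$ along a free ultrafilter $\UU$. Put $\nu_n=|u_n|$. The weak$^*$-limit of $(\nu_n)$ along $\UU$ vanishes on $c_0$. So there is a countable $\BB\sub\FF_+$ such that every $N\in\FF:=\FF_+\setminus\BB$ satisfies $\lim_{n\to\UU}\nu_n(N)=0$ and $v_n(N)=0$ for all $n$. By \eqref{e:dual},
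\[
|x_n^*(\chi_N)|\le\nu_n(N)\qquad\text{for all }N\in\FF.
\]

All members of $\UU$ are positive with respect to $\nu$ and $\FF$. By Lemma~\ref{l:pos}(ii), there is a positive set along which $x_n^*$ tends to zero at every $e_i$ and at every $\chi_N$ with $N\in\BB$. After passing to this subsequence, $\nu$ is admissible. Let $\rho$ be given by Proposition~\ref{p:null}. The functionals $\sum_n\rho_k(n)x_n^*$ belong to $C$ and tend to zero at every $e_i$ and at every $\chi_N$ with $N\in\FF_+$. Being bounded, they form a weak$^*$-null sequence.

The last assertion follows from Lemma~\ref{l:G}.
\end{proof}

\section{Further remarks on MAD families}\label{s:rem}

The principle $(\ast)$ has the following purely combinatorial consequence.

\begin{theo}
Under $(\ast)$, for every MAD family $\FF$ there is $w:\N\to[0,\infty)$ such that $\sum_iw(i)=\infty$ and $\sum_{i\in N}w(i)<\infty$ for all $N\in\FF$. In particular, there are no Laflamme MAD families.
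\end{theo}

\begin{proof}
Let $\UU$ be a free ultrafilter disjoint from $\FF$, and let $\VV\sub\UU$ be countable. By maximality, $\VV$ has a pseudo-intersection $H_0$ contained in some $N_0\in\FF$. Likewise, $\VV\cup\{\N\setminus N_0\}$ has a pseudo-intersection $H_1$ contained in another member of $\FF$. No member of $\FF$ and no finite set hits $\{H_0,H_1\}$. So $(\ast)$ applies to the family consisting of $\FF$ and the finite sets. Put $w(i)=\sum_k\mu_{a_k}(\{i\})$. The sets on which $w$ is summable form a proper $F_\sigma$ ideal containing $\FF$.
\end{proof}

Theorem~\ref{t:main} cannot be obtained from Martin's Axiom or PFA. Indeed, the construction of $\FF_-$ in \cite[Section~4]{amr} can be carried out under $\mathfrak p=\cc$, by an argument that is standard for strong MAD families (compare \cite{bghr,ms}).

\begin{pro}
If $\mathfrak p=\cc$, there is a MAD family $\FF_-$ such that $JL_2(\FF_-)$ fails property $(\EE)$.
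\end{pro}

\begin{proof}
Start with a countably infinite almost disjoint family. In $\cc$ steps, go through all sequences $(\mu_k)$ of finitely supported probability measures that tend to zero pointwise. Suppose that the sequence under consideration tends to zero on each member of the current family, which has size less than $\mathfrak p$. For $m\in\N$ and $E$ in the ideal generated by that family and the finite sets, consider the collection of finite sets $s$ such that $s\cap E=\emptyset$ and $\mu_k(s)\ge\frac12$ for some $k\ge m$. These collections are infinite and downward directed, so they have a pseudo-intersection $\{s_j:j\in\N\}$. Add $N=\bigcup_js_j$ to the family. It is almost disjoint from the previous members, and $\limsup_k\mu_k(N)\ge\frac12$.

The resulting family $\FF_-$ is maximal, since sequences of point masses were considered. The convex hull of the point masses contains no weak$^*$-null sequence. Its weak$^*$-closure contains $0$, because $\FF_-$ is infinite.
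\end{proof}

Thus both families of \cite{amr} exist under Martin's Axiom. We do not know whether $\FF_+$ exists in ZFC. Hypothesis (G) was used only in Step 2 of Lemma~\ref{l:split}. A hypothesis of the same kind is what separates the constructions in \cite{sh,mrs} from a ZFC solution of the Erd\H{o}s-Shelah problem on completely separable MAD families.

\end{document}
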